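# Birkhoff's theorem and multiple recurrence at Martin-Löf random points, without ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a computable measure-preserving transformation, not necessarily ergodic. We prove that the ergodic averages of every nonnegative lower semicomputable function converge at every Martin-Löf random point. This settles the case left open by Franklin and Towsner; the best previous result required Oberwolfach randomness. We also prove that a Martin-Löf random point is multiply recurrent in every effectively closed set containing it. This establishes a conjecture of Downey, Nandakumar and Nies for $T,T^2,\dots,T^k$, and we show that their conjecture fails for general commuting maps. Finally, we construct a Martin-Löf random sequence for a computable stationary measure whose limiting empirical measure is not ergodic.

## 1. Introduction

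Let $(X,\mu)$ be a computable probability space and $T$ a computable measure-preserving transformation. "Random" means Martin-Löf random. Write
$$A_nf(x)=\frac1n\sum_{j<n}f(T^jx).$$

### Convergence of averages

The following results were known.

- For computable $f$, the averages converge at every random point (V'yugin [11]). On Cantor space with the uniform measure, this property characterizes randomness (Franklin and Towsner [5]).
- For **ergodic** $T$ and lower semicomputable $f\ge0$, the averages converge to $\int f\,d\mu$ at every random point (Bienvenu, Day, Hoyrup, Mezhirov and Shen [1]; Franklin, Greenberg, Miller and Ng [4]; Hoyrup [6]).
- For arbitrary $T$ and lower semicomputable $f$, weak 2-randomness suffices [5]. Miyabe, Nies and Zhang [8, Theorem 6.1] improved this to Oberwolfach randomness, for integrable $f\geq 0$.

The last case is the one missing entry in Franklin and Towsner's classification. Oberwolfach randomness is strictly stronger than Martin-Löf randomness, and it is still the best sufficient condition recorded by Veltri in September 2026 [12, §1.1]. We close the gap.

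**Theorem A.** *If $f:X\to[0,\infty]$ is lower semicomputable and $x$ is random, then $\lim_n A_nf(x)$ exists in $[0,\infty]$. The limit is finite if $f$ is integrable.*

By the converse in [5], this is optimal. **The missing entry is exactly Martin-Löf randomness.**

### Recurrence

Downey, Nandakumar and Nies [3] made the following conjecture. If $T_1,\dots,T_k$ are commuting computable measure-preserving maps, $P$ is effectively closed of positive measure, and $x\in P$ is random, then some $n\ge1$ satisfies $T_i^nx\in P$ for all $i$.

They proved this for shifts with the uniform measure and left it open even for rotations. They also noted that weak 2-randomness suffices in general, and that, by an observation of Rute, Schnorr randomness suffices on Cantor space when $\mu(P)$ is computable. Even for $k=1$, the sufficient conditions in [12] for arbitrary $T$ and $P$ require weak 2-randomness or a form of genericity.

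**Theorem B.** *Let $P$ be effectively closed, let $x\in P$ be random, and let $k\ge1$. There are infinitely many $n$ such that*
$$T^nx,\ T^{2n}x,\ \dots,\ T^{kn}x\in P.$$

Proposition 4 shows that the conjecture fails for $T_1=T$, $T_2=T^{-1}$. Together, the two results decide it for every tuple of nonzero powers of an invertible map: it holds for all systems exactly when the exponents have the same sign.

### The value of the limit

Write $f=\sup_s f_s$, with the $f_s$ computable and increasing. The arguments of [6] and [8] amount to proving
$$\lim_n A_nf(x)=\sup_s\lim_nA_nf_s(x). \tag{1}$$
Theorem A cannot be proved this way, because (1) can fail at random points.

**Theorem C.** *There are a computable shift-invariant probability measure $\rho$ on $\{0,1\}^{\mathbb N}$ and a $\rho$-random sequence $\omega$, containing infinitely many 1s, whose empirical measures converge to a measure $\nu$ with*
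$$\tfrac14\le\nu(\{0^\infty\})<1.$$
*In particular, $\nu$ is not ergodic. Moreover, (1) fails at $\omega$ for $f=1-\mathbf 1_{\{0^\infty\}}$ and $f_s=1-\mathbf 1_{[0^s]}$: its left side is $1$ and its right side is at most $3/4$.*

### Method

Like Hoyrup's proof of the effective Shannon–McMillan–Breiman theorem [6], our proof controls a noncomputable observable through monotone computable approximations. A large average of $f$ is visible at some finite stage, while a small average is inherited by every stage. Hoyrup completes the argument with a recurrence theorem that needs ergodicity.

We instead tie the stage of approximation to the length of the orbit segment being inspected. This produces effectively open events whose measures can be bounded in every measure-preserving system (Lemmas 1 and 3). Lemma 1 adapts Bishop's potential method for upcrossings [2], which V'yugin used in [11]; see [9] for an exposition. Lemma 3 uses Szemerédi's theorem [10].

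## 2. Conventions

We use computable probability spaces in the sense of [7]. The reader may take $X$ to be Cantor space with a computable measure. A point is random if it lies in no intersection of uniformly effectively open sets whose measures tend to zero at a computable rate. A function $f$ is lower semicomputable if the sets $\{f>q\}$, $q\in\mathbb Q$, are uniformly effectively open. The map $T$ need only be defined and computable on a $\Pi^0_2$ set of full measure.

We use three standard facts.

1. Random points lie in every effectively open set of full measure. The map $T$ is defined at random points and preserves randomness.
2. A lower semicomputable $f\ge0$ is the pointwise supremum of uniformly computable real-valued functions $0\le f_0\le f_1\le\cdots$.
3. An effectively open set is a union $\bigcup_sB_s$ such that the sets $B_s$ and their complements agree, on random points, with uniformly effectively open sets. One can use the almost decidable balls of [7], or cylinders on Cantor space.

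When building tests, we restrict all sets to the random points. This changes no measures, and preimages of effectively open sets under the maps $T^j$ are then uniformly effectively open.

## 3. Convergence: proof of Theorem A

The next lemma involves no computability. Let $(X,\mu,T)$ be any probability-preserving system, let $0\le f_0\le f_1\le\cdots$ be real-valued measurable functions, and fix $c,\varepsilon>0$.

A *swing* at $x$ is a triple of integers $0\le u<v<w$ such that
$$\sum_{u\le j<v}\bigl(f_w(T^jx)-c\bigr)>\varepsilon v
\qquad\text{and}\qquad
\sum_{v\le j<w}\bigl(c-f_w(T^jx)\bigr)>\varepsilon v. \tag{2}$$
Both sums use the approximation indexed by the right endpoint $w$. Thus later approximations cannot destroy a swing, although they can destroy an ordinary upcrossing.

Let $R(x)$ be the supremum of the sizes of families of swings at $x$ whose intervals $[u,w)$ are pairwise disjoint.

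**Lemma 1.** $\displaystyle\int R\,d\mu\le 2\left(1+\frac c\varepsilon\right).$

*Proof.* Fix $N$. For integers $0\le m<n\le N$, define the *value* of $[m,n)$ at $x$ to be
$$\sum_{m\le j<n}\bigl(c-f_n(T^jx)\bigr)-\varepsilon m.$$
A *packing* is a possibly empty family of pairwise disjoint such intervals. Its value is the sum of their values. Let $\Phi(x)$ be the largest value of a packing at $x$. Then $0\le\Phi\le cN$.

Fix an ordering of the finitely many packings. Let $\mathcal P(x)$ be the first optimal one, and let $\kappa(x)$ be its number of intervals. Both $\Phi$ and $\kappa$ are measurable.

*Step 1: $\int\kappa\,d\mu\le1+c/\varepsilon$.*

We turn $\mathcal P(x)$ into a packing evaluated at $Tx$.

Replace each $[m,n)$ with $m\ge1$ by $[m-1,n-1)$. Its value at $Tx$ is
$$\sum_{m\le j<n}\bigl(c-f_{n-1}(T^jx)\bigr)-\varepsilon(m-1).$$
Since $f_{n-1}\le f_n$, this exceeds the old value by at least $\varepsilon$.

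At most one interval has the form $[0,n)$. Replace it by $[0,n-1)$, or delete it if $n=1$. Its value falls by at most $c-f_n(x)\le c$.

The new intervals are disjoint, so
$$\Phi(Tx)\ge\Phi(x)+\varepsilon(\kappa(x)-1)-c.$$
Since $\Phi$ is bounded and $T$ preserves $\mu$, integration proves Step 1.

*Step 2: if $(u,v,w)$ is a swing at $x$ with $w\le N$, then some interval $[m,n)\in\mathcal P(x)$ has $m$ or $n$ strictly between $u$ and $w$.*

Suppose not. Then each interval of $\mathcal P(x)$ either contains $[u,w)$ or is disjoint from it.

If all are disjoint from it, add $[v,w)$ to the packing. Its value is positive by the second inequality in (2). This contradicts optimality.

Otherwise some $[m,n)\in\mathcal P(x)$ contains $[u,w)$. Replace it by $[m,u)$ and $[v,n)$, omitting the first if $m=u$. Since $f_u\le f_n$ and $f_w\le f_n$, the total value increases by at least
$$\sum_{u\le j<v}\bigl(f_n(T^jx)-c\bigr)-\varepsilon v
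\ \ge\ \sum_{u\le j<v}\bigl(f_w(T^jx)-c\bigr)-\varepsilon v\ >\ 0.$$
This again contradicts optimality and proves Step 2.

By Step 2, a disjoint family of swings with $w\le N$ has at most $2\kappa(x)$ members. Apply Step 1 and let $N\to\infty$, using monotone convergence. ∎

*Proof of Theorem A.* Choose uniformly computable $f_s\uparrow f$ as in fact 2, and let $x$ be random. If some $f(T^jx)$ is infinite, the averages are eventually infinite and so converge in $[0,\infty]$. Assume that all these values are finite.

Suppose the averages do not converge. Choose positive rationals $c,\varepsilon$ with
$$\liminf_nA_nf(x)<c<c+\varepsilon<\limsup_nA_nf(x).$$
We show that every $u$ is the left endpoint of a swing at $x$.

By the condition on the limsup, there is $v>u$ with
$$\sum_{u\le j<v}f(T^jx)>(c+\varepsilon)v.$$
Since $f_w\uparrow f$, the first inequality in (2) holds for all sufficiently large $w$.

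By the condition on the liminf, the sums $\sum_{v\le j<w}(c-f(T^jx))$ are unbounded above as $w\to\infty$. Since $f_w\le f$, the second inequality in (2) holds for arbitrarily large $w$. Some $w$ therefore satisfies both.

It follows that $R(x)=\infty$. But $\{R\ge r\}$ is effectively open uniformly in $r$, because membership is witnessed by finitely many strict inequalities between computable functions. By Lemma 1 its measure is at most $2(1+c/\varepsilon)/r$. This contradicts the randomness of $x$.

Finally, suppose $\int f\,d\mu\le M$ for an integer $M$. The sets $\{\sup_nA_nf>r\}$ are uniformly effectively open, and have measure at most $M/r$ by the maximal ergodic inequality. Hence $\sup_nA_nf(x)<\infty$. ∎

By linearity, Theorem A extends to differences of integrable nonnegative lower semicomputable functions. In particular, a random point visits every finite Boolean combination of effectively open sets with a limiting frequency.

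## 4. Multiple recurrence: proof of Theorem B

Fix $k\ge1$ and put $\ell=k^2+k$. Lemmas 2 and 3 hold in any probability-preserving system.

For rational $0<\delta\le1$, Szemerédi's theorem [10] gives an integer $S\geq1$ such that every subset of $\{0,\dots,S-1\}$ with at least $\delta S/2$ elements contains a nonconstant arithmetic progression of length $\ell+1$. Let $S(\delta)$ be the least such integer. It is computable by exhaustive search.

We first record a standard averaging consequence.

**Lemma 2.** *If $\mu(E)\ge\delta$ and $M\ge1$ is an integer, there is an integer $D$ with $M\le D\le MS(\delta)$ and*
$$\mu\Bigl(\bigcap_{a=0}^{\ell}T^{-aD}E\Bigr)\ge\frac{\delta}{2S(\delta)^2}.$$

*Proof.* Write $S=S(\delta)$. The set $\{j<S:T^{jM}y\in E\}$ has expected size at least $\delta S$. Its size is therefore at least $\delta S/2$ on a set of $y$ of measure at least $\delta/2$. For each such $y$ it contains a progression $j_0,j_0+d,\dots,j_0+\ell d$.

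There are at most $S^2$ choices of $(j_0,d)$, so one choice works on a set of measure at least $\delta/(2S^2)$. Take $D=dM$ and use invariance of $\mu$. ∎

Given $\delta$, put $\delta_0=\delta$ and $W_{-1}=0$, and define
$$W_n=(kW_{n-1}+1)S(\delta_n),\qquad \delta_{n+1}=\frac{\delta_n}{2S(\delta_n)^2}.$$
The sequence $(W_n)$ is increasing and is computable uniformly in $\delta$.

Let $\tau:X\to\mathbb N\cup\{\infty\}$ be measurable. In the application, $\tau(y)$ is the stage at which $y$ is removed from $P$. Put
$$\beta_L(y)=\max_{1\le d\le L}\ \min_{1\le i\le k}\tau(T^{id}y),\qquad b(y)=\beta_{W_0}(y).$$
Thus $\beta_L(y)$ is the stage by which every progression with difference at most $L$ has lost a point. Define
$$G_\delta=\bigl\{y:\ b(y)<\infty\ \text{ and }\ \beta_{W_{b(y)+1}}(y)<\tau(y)\bigr\}.$$
Here the stage $b(y)$ determines how far along the orbit we look.

**Lemma 3.** $\mu(G_\delta)\le\delta$.

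*Proof.* Write $G=G_\delta$. The definition gives two properties of every $z\in G$:

- **(G1)** $\tau(z)>b(z)$.
- **(G2)** If $b(z)\ge n$ and $1\le e\le W_{n+1}$, then $\tau(z)>\tau(T^{ie}z)$ for some $1\le i\le k$.

Suppose $\mu(G)>\delta$. Choose $N$ such that $E_0=G\cap\{b\le N\}$ has measure at least $\delta$. Repeated use of Lemma 2 gives integers $D_n$ and sets $E_n$ with
$$kW_{n-1}<D_n\le W_n,\qquad E_{n+1}=\bigcap_{a=0}^{\ell}T^{-aD_n}E_n,\qquad \mu(E_n)\ge\delta_n>0.$$
In particular, $D_{n+1}>kD_n$ and $E_{n+1}\subseteq E_n$.

Define finite sets of nonnegative integers by $C_{-1}=\{0\}$ and
$$C_n=C_{n-1}+\{0,\dots,k^2\}D_n,\qquad C_n^+=C_{n-1}+\{0,\dots,k^2+k\}D_n.$$
We prove two statements together by induction on $n\ge0$.

- **(I$_n$)** If $y\in E_n$ and $p\in C_{n-1}$, then $T^py\in G$ and $b(T^py)\ge n$.
- **(II$_n$)** If $y\in E_{n+1}$ and $p\in C_n$, then $b(T^py)\ge\tau(T^qy)$ for some $q\in C_n^+$.

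Statement (I$_0$) is immediate. For (II$_0$), the bound $D_0\le W_0$ gives $b(T^py)\ge\tau(T^{p+iD_0}y)$ for some $1\le i\le k$, and $p+iD_0\in C_0^+$.

Assume both statements for $n$. By (I$_n$) and the definition of $E_{n+1}$,
$$y\in E_{n+1},\ q\in C_n^+\quad\Longrightarrow\quad T^qy\in G\ \text{ and }\ b(T^qy)\ge n. \tag{3}$$
By (G1), all these points satisfy $\tau(T^qy)\ge n+1$. Together with (II$_n$) and $C_n\subseteq C_n^+$, this proves (I$_{n+1}$).

For (II$_{n+1}$), let $y\in E_{n+2}$ and $p=p'+aD_{n+1}$, where $p'\in C_n$ and $0\le a\le k^2$. The point $y'=T^{aD_{n+1}}y$ lies in $E_{n+1}$. By (II$_n$), there is
$$q=q'+jD_n,\qquad q'\in C_{n-1},\quad 0\le j\le k^2+k,$$
such that $z=T^qy'$ satisfies $b(T^py)\ge\tau(z)$. By (3), $z\in G$ and $b(z)\ge n$.

Put $h=0$ if $j\le k^2$, and $h=k$ otherwise. In both cases,
$$0\le j-ih\le k^2\qquad(1\le i\le k).$$
The number $e=D_{n+1}-hD_n$ lies in $[1,W_{n+1}]$. By (G2), $\tau(z)>\tau(T^{ie}z)$ for some $1\le i\le k$. Now $T^{ie}z=T^ry$, where
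$$r=q'+(j-ih)D_n+(a+i)D_{n+1}\in C_{n+1}^+.$$
Thus $b(T^py)\ge\tau(T^ry)$, which completes the induction.

Take $y\in E_{N+1}$. Statement (I$_{N+1}$) with $p=0$ gives $b(y)\ge N+1$. This contradicts $y\in E_0$. ∎

*Proof of Theorem B.* Write $X\setminus P=\bigcup_sB_s$ as in fact 3. Let $\tau(y)$ be the least $s$ with $y\in B_s$, and put $\tau=\infty$ on $P$.

On random points, the conditions $\tau\le s$ and $\tau>s$ are uniformly effectively open. So is each condition $\beta_L=s$, being a finite Boolean combination of their preimages. Hence
$$G_\delta=\bigcup_{s,t\in\mathbb N}\{\beta_{W_0}=s,\ \beta_{W_{s+1}}=t,\ \tau>t\}$$
is effectively open uniformly in $\delta$. By Lemma 3, the sets $G_{2^{-r}}$ form a Martin-Löf test.

Suppose $x\in P$ is random and no $n\ge1$ has $T^nx,\dots,T^{kn}x\in P$. Then $\tau(x)=\infty$, while $\beta_L(x)<\infty$ for every $L$. So $x$ belongs to every $G_\delta$, a contradiction.

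Thus a suitable $n$ exists. Applying this conclusion to $T^M$ gives one with $n\ge M$, for every $M$. ∎

**Proposition 4.** *Let $p,q\ge1$, and let $T$ be rotation of $\mathbb R/\mathbb Z$ by a computable irrational $\alpha$. There are an effectively closed set $P$ of positive Lebesgue measure and a random $z\in P$ such that no $n\ge1$ has both $T^{pn}z\in P$ and $T^{-qn}z\in P$.*

*Proof.* Put $\eta=1/(p+q)$. Choose a random $z\in(0,\eta)$ that is the limit of an increasing computable sequence of rationals, for example a small positive rational multiple of Chaitin's $\Omega$. The arc $P=[z,\eta]$ is effectively closed.

If both returns occur, then $pn\alpha\equiv u$ and $-qn\alpha\equiv v\pmod1$ for some $u,v\in[0,\eta)$. Then $qu+pv$ is an integer in $[0,1)$, so $u=0$. This contradicts the irrationality of $\alpha$. ∎

## 5. A non-ergodic limit: proof of Theorem C

We build a transformation of $[0,1)$, with Lebesgue measure $\lambda$, by cutting and stacking. We then code its orbits by binary sequences. The aim is to make one random orbit spend a fixed proportion of its time in longer and longer runs of zeros.

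### 5.1 Columns

A *column* is a finite list of disjoint half-open rational intervals of equal length, called its *levels*. Their common length is its *width*, their number is its *height*, and their total length is its *mass*. A column defines $T$ on each level except the top, by translation onto the next level. We also identify a column with the union of its levels.

We use three operations.

- *Cut* off a vertical slice of a prescribed rational mass.
- *Thin* a column by cutting it into equal vertical slices and stacking them.
- Form $I*J$ by thinning $I$ and $J$ to a common width and placing $J$ on top of $I$.

These operations only extend $T$. Every later column is a concatenation of complete vertical slices of the columns present at any given earlier time.

Start with two one-level columns: $S_0=[0,1/20)$ and the *reservoir* $[1/20,1)$. Fix an effectively open $V\subseteq\mathbb R$, with $\lambda(V)<1/20$, that contains every nonrandom point of $[0,1]$. Write $V=\bigcup_tV_t$ for a computable increasing sequence of finite unions of open rational intervals.

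### 5.2 The construction

An *entry* $(S,Y,\theta)$ consists of a supply column $S$, a finite union $Y$ of rational intervals, and a positive rational *rate* $\theta$. A supply keeps its name as it is thinned and depleted. Distinct entries may carry identical data. For a finite list $L$ of entries, let $r(L)$ be the sum of their rates.

We define a recursive procedure $\operatorname{Build}(L,m)$ for rational $m>0$. Every call begins a new step $t=1,2,\dots$. It first thins all existing columns so that their widths sum to at most $2^{-t}$. It then proceeds as follows.

1. If $L$ is empty, cut a column of mass $m$ from the reservoir. Thin it to height at least $t$, *mark* its top level, and return it. Call this a *fresh column*.

2. Otherwise, let $(S,Y,\theta)$ be the last entry of $L$, and let $H$ be the preceding list. Cut a column $I$ of mass $\theta m$ from $S$. We say that $I$ is taken *through* this entry.

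   **(a)** If $I\cap Y\subseteq V_t$, compute $J=\operatorname{Build}(H,m)$ and return $I*J$.

   **(b)** Otherwise, compute $J=\operatorname{Build}(H,\theta m)$ and put
   $$S'=I*J,\qquad Y'=I\cap Y,\qquad \theta'=\frac{\operatorname{mass}(S')}{8(1-\theta)m}.$$
   Form $L'$ by appending to $H$ eight new entries, each with data $(S',Y',\theta')$. These are *children* of the removed entry. Return $\operatorname{Build}(L',(1-\theta)m)$.

Run the procedure with $m=1/2$ and the single entry $(S_0,S_0,1/10)$. The following two invariants show that all its operations are legitimate.

**Accounting.** *A call $\operatorname{Build}(L,m)$, including its subcalls, requests at most $m$ from the reservoir and at most $\theta m$ through each entry $(S,Y,\theta)$ of $L$. If it returns, then:*

- *these bounds are attained;*
- *the returned column consists exactly of the material so taken, and has mass $(1+r(L))m$;*
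- *for each entry $(S,Y,\theta)$ of $L$, all points of $Y$ taken through it during the call lie in $V$.*

This follows by induction on the finite tree of calls made up to any given time. Cases 1 and 2(a) are immediate. In case 2(b), the two subcalls have mass parameters summing to $m$, which gives the assertions for the reservoir and for $H$. The eight children request at most
$$8\theta'(1-\theta)m=\operatorname{mass}(S').$$
If the second subcall returns, they have taken all of $S'$, so $I\cap Y=Y'\subseteq V$. This gives the assertions for the last entry. It also shows that neither the reservoir nor any supply is overdrawn.

**Rates.** *Every list that occurs satisfies $r(L)\le9/10$.*

Give the initial entry generation $0$, and give children the generation after their parent's. Inductively, each list has these properties:

- generations are nondecreasing along the list;
- there is at most one entry of generation $0$, and at most eight of each other generation;
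- an entry of generation $g$ has rate at most $2^{-g}/10$.

They imply $r(L)\le(1+8)/10$. Deleting the last entry preserves them. So does replacing it by its children, because
$$\theta'=\frac{(2+r(H))\theta}{8(1-\theta)}\le\frac{3\theta}{7.2}<\frac\theta2.$$

### 5.3 A random point

The initial call never returns. Otherwise the accounting invariant would give $[0,1/20)\subseteq V$, contrary to $\lambda(V)<1/20$.

A call that never returns has a subcall that never returns. We therefore obtain an infinite nested sequence of calls. In particular, every step $t$ occurs, so the total length of the top levels tends to zero. The resulting map $T$ is an injective piecewise translation defined almost everywhere, and so preserves $\lambda$. After discarding interval endpoints, it is computable.

Along the nested sequence, each list arises from the previous one by deleting its last entry or replacing that entry by eight children. Each entry is removed at most once along this sequence. The entries that occur thus form an infinite, finitely branching tree rooted at the initial entry. By König's lemma it has an infinite branch $e_0,e_1,\dots$.

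Let $Y_i$ be the second component of $e_i$. The entry $e_{i+1}$ was created in case 2(b), by a call that began at some step $t_i$ and formed a column $I_i*J_i$. We have $t_0<t_1<\cdots$ and
$$Y_{i+1}=I_i\cap Y_i\not\subseteq V_{t_i}.$$
The compact sets $\overline{Y_{i+1}}\setminus V_{t_i}$ are nonempty and decreasing. Choose $x$ in their intersection. Then $x\notin V$, so $x$ is random. In particular it is irrational, and therefore
$$x\in Y_{i+1}\subseteq I_i\qquad\text{for every }i.$$

### 5.4 Coding

Let $Z$ be the union of all marked levels, and $Z_t$ the union of those marked by step $t$. A level marked at step $s$ has length at most $2^{-s}$, so $\lambda(Z\setminus Z_t)\le2^{-t}$. Define
$$\pi(y)=\bigl(\mathbf 1_Z(T^jy)\bigr)_{j\ge0},\qquad \rho=\pi_*\lambda,\qquad \omega=\pi(x).$$
The measure $\rho$ is shift-invariant. We check that it is computable and that $\omega$ is $\rho$-random.

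For a word $\sigma$, put
$$E(\sigma,t)=\{y:\mathbf 1_{Z_t}(T^jy)=\sigma_j\text{ for all }j<|\sigma|\}.$$
On random points these sets are uniformly effectively open. For fixed $t$ and fixed word length they form a finite partition, so their measures are uniformly computable. Outside the set
$$\bigcup_{j<|\sigma|}T^{-j}(Z\setminus Z_t),$$
which has measure at most $|\sigma|2^{-t}$, every $E(\sigma,s)$ with $s\ge t$ agrees with $\pi^{-1}[\sigma]$. Hence $\rho$ is computable.

Moreover, $\bigcup_{s\ge t}E(\sigma,s)$ is an effectively open cover of $\pi^{-1}[\sigma]$ with excess measure at most $|\sigma|2^{-t}$. Given a Martin-Löf test for $\rho$, cover the preimage of the $e$-th cylinder in its $n$-th level with excess at most $2^{-n-e-1}$. This gives a test for $\lambda$ that would capture $x$ if the given test captured $\omega$. So $\omega$ is $\rho$-random.

By Theorem A, all words have limiting frequencies in $\omega$. These define the shift-invariant measure $\nu$.

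### 5.5 The mass at $0^\infty$

By the two invariants, $J_i$ has mass at least that of $I_i$, and at least half its mass comes from fresh columns created after step $t_i$.

Follow $x$ from its level to the top of $I_i*J_i$, and let $n_i$ be the number of levels visited. This segment traverses the whole $J_i$ part, which accounts for at least half its length. Hence at least $n_i/4$ of its positions lie in complete passes through those fresh columns.

Each such pass is coded by $0^{h-1}1$ for some $h\ge t_i$. Thus $n_i\to\infty$, and $\omega$ contains infinitely many 1s. For fixed $s$, at least $(1-s/t_i)n_i/4$ of the first $n_i$ positions begin an occurrence of $0^s$. Letting $i\to\infty$ gives $\nu[0^s]\ge1/4$ for all $s$. Therefore $\nu(\{0^\infty\})\ge1/4$.

It remains to show that $\nu[1]>0$. On the shift space, put $g=\mathbf 1_{[1]}$ and $F_\delta=\{\inf_nA_ng<\delta\}$. The maximal ergodic theorem gives $\int_{F_\delta}(\delta-g)\,d\rho\ge0$, so
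$$\rho([1]\cap F_\delta)\le\delta.$$
The sets $[1]\cap F_{2^{-r}}$ therefore form a Martin-Löf test. Some shift of $\omega$ begins with 1. That shift is random, so its averages of $g$ are bounded away from zero. Hence $\nu[1]>0$.

Thus $1/4\le\nu(\{0^\infty\})<1$. An ergodic measure gives a fixed point mass $0$ or $1$, so $\nu$ is not ergodic. Finally, the orbit of $\omega$ never equals $0^\infty$, so $A_nf(\omega)=1$ for all $n$, whereas $\lim_nA_nf_s(\omega)=1-\nu[0^s]\le3/4$ for all $s$. This proves Theorem C. ∎
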